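\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,tikz}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[The IDS of the Ammann--Beenker tiling]{The Integrated Density of States of the\\ Ammann--Beenker Tiling Has Exactly One Jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the adjacency operator on the vertices of the Ammann--Beenker tiling. Finitely supported eigenfunctions make its integrated density of states (IDS) jump at zero energy, and Koga conjectured from numerical data that the size of this jump is $\frac32-\sqrt2$. We prove the conjecture by splitting the quadratic form of the operator into closed quasi-one-dimensional pieces whose transfer matrices are involutions.

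The same splitting shows that no finite list of local eigenfunctions generates the zero eigenspace, and that zero is not isolated in the spectrum.

We also prove that the IDS is continuous at every nonzero energy. This determines the atomic part of the density of states completely.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the discontinuities of the integrated density of states (IDS) of a standard model of a two-dimensional quasicrystal, nearest-neighbour hopping on the Ammann--Beenker tiling. For ergodic Schr\"odinger operators on $\Z^d$ the IDS is always continuous \cite{DS}. On a tiling this can fail, because eigenfunctions may have finite support, and the IDS jumps exactly at their energies \cite{KLS}. The basic questions are then at which energies the jumps occur and how large they are.

Such eigenfunctions were first found at zero energy on the Penrose tiling \cite{KS}. There, the value of the jump proposed in \cite{ATFK} was confirmed by Koga and Tsunetsugu \cite{KT}. It is accounted for by six types of eigenfunctions, and it is explained by a local imbalance between the two sublattices. The Ammann--Beenker tiling has perfect matchings \cite{LBSPF}, so this explanation is not available, and new types of eigenfunctions appear at each scale that has been examined. Koga \cite{Koga} counted them numerically in a few eightfold symmetric domains (see also \cite[app.~F]{GHST}). By extrapolating these counts he arrived at the value
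\begin{equation}\label{eq:koga}
\tfrac32-\sqrt2=0.085786\ldots
\end{equation}
for the jump. Oktel \cite{Oktel} constructed twenty types of eigenfunctions and obtained the lower bound $30796-21776\sqrt2=0.085465\ldots$

Lower bounds of this kind come from exhibiting eigenfunctions and computing the frequencies of the patterns that carry them. An exact value also requires a proof that no eigenfunction has been missed. For Sturmian comb graphs, which are one-dimensional, both steps are carried out in \cite[sec.~4]{BS}. For planar tilings the second step is the difficult one. Damanik, Embree, Fillman and Mei, who proved lower bounds for hopping between tiles, single it out as the obstacle to sharp results \cite[rem.~1.7]{DEFM}. Here we carry out both steps for hopping between the vertices of the Ammann--Beenker tiling, at all energies. We prove that \eqref{eq:koga} is the exact jump at zero, and that there is no other jump. The proofs use no computer calculation. We do not treat the tile model of \cite{DEFM}.

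\medskip

The next subsections introduce the model, and the results are stated in Subsection~\ref{subsec:main}. Section~\ref{sec:jump} computes the jump at zero (Theorem~\ref{thm:jump}). Section~\ref{sec:space} describes the zero eigenspace (Theorem~\ref{thm:space}). Section~\ref{sec:cont} proves continuity at all other energies (Theorem~\ref{thm:cont}). Two explicit computations used there are given in Appendices~\ref{app:sol} and~\ref{app:pair}.

\subsection{The Ammann--Beenker graph}\label{subsec:graph}

Throughout the paper,
\[
\zeta=e^{i\pi/4},\qquad \tau=1+\sqrt2,\qquad s=\tfrac1{\sqrt2},\qquad h=s+\tfrac12 .
\]
Let $z\mapsto z^*$ be the automorphism of $\Z[\zeta]$ with $\zeta^*=-\zeta$. It fixes $i$ and changes the sign of $\sqrt2$. Let
\[
W=\{x+iy:\ |x|\le h,\ |y|\le h,\ |x|+|y|\le 1+s\}
\]
be the regular octagon of side $1$. Fix $\gamma=\gamma_1+i\gamma_2$ such that none of $\gamma_1,\gamma_2,\gamma_1\pm\gamma_2$ lies in $\Q(\sqrt2)$, and put
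\begin{equation}\label{eq:model}
\V=\{z\in\Z[\zeta]:\ z^*+\gamma\in W\}.
\end{equation}
Join $z,z'\in\V$ by an edge, written $z\sim z'$, if $z-z'$ is a power of $\zeta$. This gives a connected bipartite plane graph whose faces are unit squares and unit rhombi with angle $\pi/4$. It is the \emph{Ammann--Beenker tiling} (\cite{Beenker}, \cite[secs.~6.1 and~7.3]{BG}). We study the operator
\begin{equation}
(H\psi)(z)=\sum_{z'\sim z}\psi(z'),\qquad \psi\in\ell^2(\V),
\end{equation}
which is self-adjoint with $\|H\|\le8$. A \emph{zero mode} is an element of $\ker H$. All tilings in the hull of \eqref{eq:model} have the same finite patches, and our results hold for each of them.

\subsection{The substitution}\label{subsec:subst}

The same patches are generated by a substitution on tiles with oriented edges. In a rhombus, every edge points from an acute corner to an obtuse corner. In a square with consecutive corners $K,J,L,J'$, the orientations are $K\to J\to L$ and $K\to J'\to L$. An \emph{arrowed tiling} is an edge-to-edge tiling by such tiles in which the orientations match.

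An arrowed tiling with edge length $\tau$ is subdivided into one with edge length $1$ as in Figure~\ref{fig:subst}. On each edge $X\to Y$, mark the point $m_{XY}$ at distance $1$ from $X$.
\begin{enumerate}
\item A rhombus with acute corners $X,X'$ and obtuse corners $Y,Y'$ receives two interior vertices $t,t'$. It is cut into the rhombus $(Y,t,Y',t')$, the rhombus $(X,m_{XY},t,m_{XY'})$, the half-square $(m_{XY},t,Y)$, and the images of these under its symmetries.
\item A square receives four interior vertices $m_0,t,t',c$. It is cut into the square $(c,t,m_0,t')$, the rhombi $(K,m_{KJ},t,m_0)$ and $(J,t,c,m_{JL})$, the half-squares $(m_{KJ},t,J)$ and $(m_{JL},c,L)$, and the mirror images of these in $KL$.
\end{enumerate}
The two half-squares along each segment $m_{XY}Y$ are merged into a square. We call the vertices $m_{XY},m_0$ \emph{type A}, the vertices $t,t'$ \emph{type B}, and the vertices $c$ \emph{type C}. Each new edge joins two different classes in the list
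\begin{equation}\label{eq:order}
\text{old vertices},\quad C,\quad B,\quad A,
\end{equation}
and it is oriented from the earlier class to the later one. The result is again an arrowed tiling. Every iterated subdivision of a single tile, scaled to edge length $1$, occurs in the tiling \eqref{eq:model} \cite{Beenker,BG}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.45,font=\small]
\draw (1,0)--(0,0)--(.707,.707)--(1.707,.707)--cycle;
\draw (3.121,1.707)--(4.121,1.707)--(3.414,1)--(2.414,1)--cycle;
\draw (2.414,0)--(1.707,.707)--(1.707,1.707)--(2.414,1)--cycle;
\draw[dashed] (1,0)--(2.414,0)--(3.414,1);
\draw[dashed] (.707,.707)--(1.707,1.707)--(3.121,1.707);
\foreach \x/\y in {1/0,.707/.707,3.121/1.707,3.414/1} \fill (\x,\y) circle (1.4pt);
\node[below] at (0,0) {$X$}; \node[below] at (2.414,0) {$Y$};
\node[above] at (4.121,1.707) {$X'$}; \node[above] at (1.707,1.707) {$Y'$};
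\node[below] at (1,0) {$m_{XY}$};
\node[above left] at (1.707,.707) {$t$}; \node[below right] at (2.414,1) {$t'$};
\begin{scope}[xshift=5.2cm]
\draw (0,0)--(1,0)--(1.707,.707)--(.707,.707)--cycle;
\draw (0,0)--(0,1)--(.707,1.707)--(.707,.707);
\draw (2.414,0)--(1.707,.707)--(1.707,1.707)--(2.414,1)--cycle;
\draw (0,2.414)--(.707,1.707)--(1.707,1.707)--(1,2.414)--cycle;
\draw (1.707,1.707)--(2.414,2.414);
\draw[dashed] (1,0)--(2.414,0); \draw[dashed] (0,1)--(0,2.414);
\draw[dashed] (2.414,1)--(2.414,2.414)--(1,2.414);
\foreach \x/\y in {1/0,0/1,.707/.707,2.414/1,1/2.414} \fill (\x,\y) circle (1.4pt);
\node[below] at (0,0) {$K$}; \node[below] at (2.414,0) {$J$};
\node[above] at (2.414,2.414) {$L$}; \node[above] at (0,2.414) {$J'$};
\node[below] at (1,0) {$m_{KJ}$}; \node[right] at (2.414,1) {$m_{JL}$};
\node[above right] at (.707,.707) {$m_0$}; \node[below] at (1.707,.68) {$t$};
\node[left] at (.66,1.707) {$t'$}; \node[below left] at (1.707,1.707) {$c$};
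\end{scope}
\end{tikzpicture}
\caption{The subdivision. Dots mark the vertices of type A. Dashed segments are diagonals of squares and are not edges.}\label{fig:subst}
\end{figure}

\subsection{Integrated density of states (IDS)}

For a bounded set $\Omega\subset\C$, let $H_\Omega$ be the adjacency matrix of the subgraph induced on $\V\cap\Omega$, and set
\[
N_\Omega(E)=\frac{\#\{\text{eigenvalues of $H_\Omega$ in }(-\infty,E]\}}{|\V\cap\Omega|},
\]
counting multiplicity. The hull of the tiling is aperiodic, minimal and uniquely ergodic, and has finite local complexity. The following general results therefore apply.

\begin{prop}[\cite{LS,KLS}]\label{prop:ids}
There is a function $N$, the IDS of $H$, such that $N_{\Omega_n}\to N$ uniformly on $\R$ for every van Hove sequence $(\Omega_n)$, in particular for any squares whose sides tend to infinity. The function $N$ is discontinuous at $E$ if and only if $H\psi=E\psi$ has a nonzero finitely supported solution.
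\end{prop}

Uniform convergence gives a formula for the jump:
\begin{equation}\label{eq:jumpformula}
N(0)-N(0^-)=\lim_{n\to\infty}\frac{\dim\ker H_{\Omega_n}}{|\V\cap\Omega_n|}.
\end{equation}

\subsection{Main results}\label{subsec:main}

The first result proves Koga's conjecture.

\begin{thm}\label{thm:jump}
The jump of the IDS at zero is
\begin{equation}\label{eq:series}
N(0)-N(0^-)=\sum_{d=0}^\infty\frac{2(d+1)}{\tau^{2d+4}}=\frac1{2\tau^2}=\frac32-\sqrt2 .
\end{equation}
\end{thm}

The term with index $d$ counts $2(d+1)$ zero modes around each vertex of the $(d+2)$-fold inflated tiling. The first four terms involve $2+4+6+8=20$ modes, and their sum is exactly the lower bound of \cite{Oktel}.

The second result shows that the appearance of new eigenfunctions never stops, and that no spectral gap separates them from the rest of the spectrum.

\begin{thm}\label{thm:space}\
\begin{enumerate}
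\item For every $R>0$ there is a finitely supported zero mode outside the closed span of the zero modes whose supports have diameter at most $R$.
\item The spectrum of $H$ accumulates at $0$ from both sides.
\end{enumerate}
\end{thm}

The third result deals with all remaining energies.

\begin{thm}\label{thm:cont}
If $E\neq0$, then $H\psi=E\psi$ has no nonzero finitely supported solution. Hence $N$ is continuous on $\R\setminus\{0\}$.
\end{thm}

\begin{cor}
The atomic part of the density of states measure $dN$ is $(\frac32-\sqrt2)\,\delta_0$.
\end{cor}

\section{The jump at zero - Proof of Theorem~\ref{thm:jump}}\label{sec:jump}

We work with periodic approximants. Fix $n\ge2$. Let $\T_n$ be the square grid of spacing $\tau^n$, with all edges pointing right or up. For $r=n-1,\dots,0$ let $\T_r$ be the subdivision of $\T_{r+1}$, so that $\T_r$ has edge length $\tau^r$. We regard all these as tilings of the torus $\C/\tau^n\Z[i]$. Their vertex sets satisfy
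\[
\V_n=\{o\},\qquad \V_r=\V_{r+1}\sqcup A_r\sqcup B_r\sqcup C_r ,
\]
where $A_r,B_r,C_r$ are the new vertices of the three types. These are the vertices of \emph{level} $r$, and $o$ has level $n$. Let $H_n$ be the adjacency matrix of $\T_0$.

A quadrangulation of the torus has as many vertices as faces. A square is subdivided into $3$ squares and $4$ rhombi, and a rhombus into $2$ squares and $3$ rhombi. Solving this recursion gives
\begin{equation}\label{eq:count}
|\V_r|=\tfrac12\bigl(\tau^{2(n-r)+1}-\tau^{-2(n-r)-1}\bigr).
\end{equation}

\subsection{Loops and towers}

We first partition the vertices into closed chains. A related hierarchy of stars and closed ladders was found in \cite{LBSPF} for the dimer model. A connection between the zero modes and loops in this tiling was proposed as a direction of study in \cite{SLF}.

Let $r\le n-1$. The following facts are read off from Figure~\ref{fig:subst}. A vertex $m\in A_r$ has three neighbours in $\T_r$. One of them, $p(m)$, lies in $\V_{r+1}$. The other two, $j(m)$ and $j'(m)$, lie in $B_r\cup C_r$. The vertex $m$ is the corner $L$ of exactly one square of $\T_r$, and every square arises in this way. The other corners of that square are $j(m)$, $j'(m)$ and the corner $K$, which we call $k(m)$. Explicitly,
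\begin{equation}\label{eq:pk}
p(m_{XY})=X,\quad k(m_{XY})=Y,\qquad p(m_0)=K,\quad k(m_0)=c .
\end{equation}
If $r\ge1$, we write $c(m)\in C_{r-1}$ for the vertex of type C that the next subdivision creates inside this square.

Every vertex of $B_r\cup C_r$ has exactly two neighbours in $A_r$. So the edges $m\,j(m)$ and $m\,j'(m)$ form disjoint cycles covering $A_r\cup B_r\cup C_r$. We call these the \emph{loops} of level $r$. There is a single loop of level $n-1$, and $p(m)=o$ for each of its vertices of type A.

\begin{lem}\label{lem:loops}
For $r\le n-2$, the loops of level $r$ are the following.
\begin{enumerate}
\item For each $X\in\V_{r+2}$, the \emph{star} with \emph{centre} $X$. It consists of eight vertices $m\in A_r$ with $p(m)=X$, alternating with eight vertices of $B_r$, its \emph{tips}.
\item For each loop of level $r+1$, its \emph{daughter}, obtained by the replacements
\begin{equation}\label{eq:daughter}
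\begin{gathered}
m\in A_{r+1}\mapsto c(m),\qquad X\in B_{r+1}\mapsto ABA,\\
X\in C_{r+1}\mapsto ABABABABA .
\end{gathered}
\end{equation}
Here a word denotes a path of level $r$ vertices of the indicated types, and $p=X$ at all of its vertices of type A.
\end{enumerate}
\end{lem}

\begin{proof}
Call a \emph{ray} of $X\in\V_{r+1}$ either an outgoing edge of $\T_{r+1}$ at $X$, or the diagonal $KL$ of a square with $K=X$. By \eqref{eq:pk}, the vertices $m\in A_r$ with $p(m)=X$ lie on the rays of $X$, one on each. If two rays bound an acute corner of a rhombus, or half of a corner $K$, then the vertices on them have a common neighbour in $B_r$. The vertices on the sides $JL$ and $J'L$ of a square have a common neighbour in $C_r$. These are all the links in the loops of level $r$.

Now use \eqref{eq:order} in $\T_{r+1}$. All edges at $X\in\V_{r+2}$ are outgoing, so $X$ has eight rays, and we get a star. A vertex of $A_{r+1}$ has no rays. A vertex $X\in B_{r+1}$ has two consecutive rays, and a vertex $X\in C_{r+1}$ has five. In both cases the first and last rays are the edges from $X$ to its two neighbours $m,m'\in A_{r+1}$, and these are sides $JL$ of the squares of $m$ and $m'$. So the path belonging to $X$ runs from $c(m)$ to $c(m')$.
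\end{proof}

\begin{defn}
A \emph{tower} of height $d$ is a sequence of loops $\Lambda_d,\dots,\Lambda_0$ in which $\Lambda_{r-1}$ is the daughter of $\Lambda_r$, and $\Lambda_d$ is either a star of level $d$ or the loop of level $d=n-1$. In the first case it is a \emph{star tower}, and its centre is the centre of the star. In the second case it is the \emph{top tower}, and its centre is $o$.
\end{defn}

By Lemma~\ref{lem:loops}, the towers partition $\V_0\setminus\{o\}$. There are $|\V_{d+2}|$ star towers of height $d$.

\subsection{Propagation along a tower}

For $\psi:\V_0\to\R$ and $m\in A_r$, define
\begin{equation}\label{eq:ell}
\ell_m(\psi)=\psi(j(m))+\psi(j'(m))+\psi(p(m))+\psi(c(m)),
\end{equation}
where the last term is omitted if $r=0$. The \emph{equations of a tower} are $\ell_m(\psi)=0$, for all its vertices $m$ of type A. They involve only the centre and the vertices of types B and C of that tower.

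Orient the loops of a tower compatibly with \eqref{eq:daughter}. An edge $e$ of $\Lambda_r$ joins some $m\in A_r$ to some $X\in B_r\cup C_r$. For $r\ge1$, its \emph{daughter edge} is the edge of $\Lambda_{r-1}$ joining $c(m)$ to the path that replaces $X$. The \emph{state} of $\psi$ at $e$ is the vector $(y_0,\dots,y_r)$ defined recursively as follows: $y_r=\psi(X)$, and $(y_0,\dots,y_{r-1})$ is the state at the daughter edge.

\begin{lem}\label{lem:prop}
Fix a tower of height $d$ and an edge $e$ of $\Lambda_d$. A solution of the equations of the tower is determined by its value at the centre and its state at $e$. For a star tower, these $d+2$ numbers can be prescribed arbitrarily, and moreover:
\begin{enumerate}
\item the values of a solution at the eight successive tips have period two;
\item if the prescribed numbers have modulus at most $1$, then the solution is bounded by $3^{d+1}$.
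\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma_i$ be the linear map that replaces $y_i$ by $-y_{i-1}-y_i-y_{i+1}$ and fixes the other coordinates, where $y_{-1}=0$. It is an involution, and $\sigma_i,\sigma_{i'}$ commute if $|i-i'|\ge2$. Therefore
\begin{equation}\label{eq:inv}
S_r:=\sigma_r\sigma_{r-2}\sigma_{r-4}\cdots\qquad\text{satisfies}\qquad S_r^2=\mathrm{id}.
\end{equation}
The product runs over nonnegative indices, and $S_{-1}=S_{-2}=\mathrm{id}$. Note that $S_r$ depends on $y_{r+1}$ but does not change it.

Unroll the loops of the tower into bi-infinite paths. The \emph{block} of a vertex $w$ of $\Lambda_r$ consists of $w$, the vertices replacing it in $\Lambda_{r-1}$, the vertices replacing those, and so on. Prescribe the state $y$ at the edge entering $w$, and also $y_{r+1}=\psi(p(w))$ if $w\in A_r$. We claim that the equations indexed by the block then have a unique solution, and that the state at the edge leaving $w$ is
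\begin{equation}\label{eq:transfer}
S_ry\quad(w\in A_r),\qquad y\quad(w\in B_r),\qquad S_{r-1}y\quad(w\in C_r).
\end{equation}

For $r=0$ this is immediate from \eqref{eq:ell}. Let $r\ge1$ and argue by induction. If $w\in A_r$, its block consists of $w$ and the block of $c(w)\in C_{r-1}$. The latter acts on $(y_0,\dots,y_{r-1})$ by $S_{r-2}$, and $y_{r-1}=\psi(c(w))$. The one remaining equation, $\ell_w(\psi)=0$, determines the new value of $y_r$ by $\sigma_r$. This gives $\sigma_rS_{r-2}=S_r$. If $w\in B_r\cup C_r$, then $y_r=\psi(w)$ on both edges at $w$, and $y_r$ is also the value $\psi(p(m))$ for every $m$ of type A in the path replacing $w$. By \eqref{eq:daughter}, this path acts by $S_{r-1}^2=\mathrm{id}$ if $w\in B_r$, and by $S_{r-1}^5=S_{r-1}$ if $w\in C_r$. The claim follows.

Thus, for a given value $y_{d+1}$ at the centre, solutions on the unrolled tower correspond bijectively to states at $e$. Such a solution descends to the tower exactly when the state returns to itself after one turn. For a star, one turn acts by $S_d^8=\mathrm{id}$, so every solution descends. The state already returns after two vertices of type A, which proves (1).

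Finally, $\|S_ry\|_\infty\le3\|y\|_\infty$. Every state on $\Lambda_d$ is $y$ or $S_dy$, with $y$ the prescribed data. Every state on $\Lambda_{r-1}$ is a truncation of $y'$ or of $S_{r-1}y'$, for some state $y'$ on $\Lambda_r$. This proves (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:jump}}

The proof has three steps. We write the quadratic form of $H_n$ in terms of the linear forms $\ell_m$, we decouple the towers by a change of variables, and we add up their nullities.

\subsubsection*{\textbf{Step 1: A telescoping identity}}

For $0\le r\le n$ define
\begin{equation}
Q_r(\psi)=\sum_{\text{edges }XY\text{ of }\T_r}\psi(X)\psi(Y)+\sum_{\text{squares of }\T_r}\psi(c)\bigl(\psi(K)+\psi(L)\bigr).
\end{equation}
Here $K,L$ are corners of the square and $c\in C_{r-1}$ is the vertex created inside it. The second sum is omitted for $r=0$, so $Q_0(\psi)=\frac12\langle\psi,H_n\psi\rangle$. We claim that for $0\le r\le n-1$,
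\begin{equation}\label{eq:tele}
Q_r(\psi)+Q_{r+1}(\psi)=\sum_{m\in A_r}\bigl(\psi(m)+\psi(k(m))\bigr)\,\ell_m(\psi).
\end{equation}
Expand the right-hand side, and abbreviate $p=p(m)$, $k=k(m)$, and so on.
\begin{itemize}
\item The terms $\psi(m)\bigl(\psi(j)+\psi(j')+\psi(p)\bigr)$ count each edge of $\T_r$ that meets $A_r$ once.
\item The terms $\bigl(\psi(m)+\psi(k)\bigr)\psi(c(m))$ give the second sum in $Q_r$.
\item The terms $\psi(k)\bigl(\psi(j)+\psi(j')\bigr)$ count the remaining edges of $\T_r$. In the notation of Figure~\ref{fig:subst}, the edges of the kinds $Yt$, $Jt$ and $ct$ are counted once, and each edge $cL$ is counted twice.
\item By \eqref{eq:pk}, the terms $\psi(k)\psi(p)$ give $\psi(X)\psi(Y)$ for each edge of $\T_{r+1}$, and $\psi(c)\psi(K)$ for each square of $\T_{r+1}$.
\end{itemize}
The last item and the second copies of $\psi(c)\psi(L)$ make up $Q_{r+1}$. The rest is $Q_r$. This proves \eqref{eq:tele}, and the alternating sum over $r$ gives
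\begin{equation}\label{eq:global}
Q_0(\psi)=\sum_{r=0}^{n-1}(-1)^r\sum_{m\in A_r}\bigl(\psi(m)+\psi(k(m))\bigr)\ell_m(\psi)+(-1)^nQ_n(\psi).
\end{equation}

\subsubsection*{\textbf{Step 2: Decoupling the towers}}

On each star tower, let $\pi$ be the solution from Lemma~\ref{lem:prop} with value $1$ at the centre and state $0$ at some edge of the star. Introduce new variables
\begin{equation}\label{eq:change}
\varphi(v)=\begin{cases}
\psi(v)+\psi(k(v)), & v\text{ of type A},\\
\psi(v)-\pi(v)\psi(X), & v\text{ of type B or C in a star tower with centre }X,\\
\psi(v), & \text{otherwise.}
\end{cases}
\end{equation}
The centre of a tower has a higher level than all vertices of the tower, and $k(v)\in C_r\cup\V_{r+1}$ for $v\in A_r$. Hence $\psi\mapsto\varphi$ is triangular with unit diagonal, and so it is invertible.

Let $\ell^0_m$ be $\ell_m$ with the term at the centre of the tower of $m$ deleted, if there is such a term. Since $\pi$ is a solution, $\ell_m(\psi)=\ell_m^0(\varphi)$ for every $m$ in a star tower. So \eqref{eq:global} becomes
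\begin{equation}\label{eq:split}
Q_0(\psi)=\sum_{\text{star towers }\Theta}\ \sum_{m\in\Theta\text{ of type A}}\pm\,\varphi(m)\,\ell^0_m(\varphi)\ +\ Q_{\mathrm{top}}(\varphi).
\end{equation}
The summand of $\Theta$ involves only $\varphi|_\Theta$. The form $Q_{\mathrm{top}}$ involves only the values of $\varphi$ on the top tower and at $o$. Thus \eqref{eq:split} is a direct sum of quadratic forms.

\subsubsection*{\textbf{Step 3: Counting}}

Half of the vertices of a tower have type A. The summand of a star tower therefore has a matrix of the form $\left(\begin{smallmatrix}0&F\\F^T&0\end{smallmatrix}\right)$ with $F$ square. The kernel of $F$ consists of the solutions of the equations of the tower that vanish at the centre. By Lemma~\ref{lem:prop} it has dimension $d+1$, where $d$ is the height. So this summand has nullity $2(d+1)$.

On the hyperplane $\varphi(o)=0$ the form $Q_n$ vanishes, and $Q_{\mathrm{top}}$ has the same block shape. Its nullity there is at most $2n$, by the first assertion of Lemma~\ref{lem:prop}. Hence $Q_{\mathrm{top}}$ has nullity at most $2n+1$, and
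\begin{equation}\label{eq:nullity}
0\le\dim\ker H_n-\sum_{d=0}^{n-2}2(d+1)\,|\V_{d+2}|\le 2n+1 .
\end{equation}

The $n$-fold subdivided square occurs in the Ammann--Beenker tiling. Let $\Omega_n$ be the interior of one occurrence. Then $H_{\Omega_n}$ is obtained from $H_n$ by deleting the $O(\tau^n)$ vertices on the boundary of the square, which changes the nullity by $O(\tau^n)$. By \eqref{eq:count}, $|\V_0|$ is of order $\tau^{2n}$, and $|\V_{d+2}|/|\V_0|$ is bounded by $\tau^{-2d-4}$ and tends to this value. Now \eqref{eq:jumpformula}, \eqref{eq:nullity} and dominated convergence give the series \eqref{eq:series}. Since $1-\tau^{-2}=2/\tau$, its sum is $2\tau^{-4}(1-\tau^{-2})^{-2}=1/(2\tau^2)$. \qed

\section{The zero eigenspace - Proof of Theorem~\ref{thm:space}}\label{sec:space}

Both statements follow from the existence of distant pairs of vertices at which all zero modes agree.

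\begin{lem}\label{lem:pair}
There is a constant $C$ such that for every $d\ge1$ there are $t,\tilde t\in\V$ with $|t-\tilde t|\ge\tau^d$ and the following properties.
\begin{enumerate}
\item Every zero mode takes the same value at $t$ and $\tilde t$.
\item Some finitely supported zero mode $\psi$ has $\psi(t)=1$ and $\|\psi\|^2\le e^{Cd^2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $n$ much larger than $d$, and a star tower $\Theta$ of height $d$ whose centre $X$ is near the middle of the fundamental square. Let $t,\tilde t$ be two tips of the star separated by one tip. Then $|t-\tilde t|\ge\tau^d$.

We first estimate the function $\psi$ that corresponds under \eqref{eq:change} to a function $\varphi$ supported in $\Theta$. The inverse of \eqref{eq:change} is computed by iterating relations
\[
\psi(v)=\varphi(v)+\kappa(v)\psi(v^+),
\]
where $v^+$ is $k(v)$ or the centre of the tower of $v$, and $\kappa(v)$ is $-1$ or $\pi(v)$, respectively. Only chains $v,v^+,v^{++},\dots$ that end in $\Theta$ contribute. Such a chain stays in levels at most $d$ and visits each level at most twice. In particular $\psi(X)=0$. By Lemma~\ref{lem:prop}, each factor $\kappa$ along the chain has modulus at most $3^{d+1}$. A tower of height $d'$ lies within distance $O(\tau^{d'})$ of its centre, so a step that ends at level $r$ has length $O(\tau^r)$. It follows that $\psi$ is supported within distance $O(\tau^d)$ of $X$, and that $\|\psi\|_\infty\le e^{O(d^2)}\|\varphi\|_\infty$. The constants do not depend on $n$. For large $n$ we may therefore regard $\psi$ as a function on $\V\cap\Omega_n$, with $H\psi=H_n\psi$.

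For (2), let $\varphi$ vanish at the vertices of type A. On the rest of $\Theta$, let it be the solution with value $0$ at the centre and state $(0,\dots,0,1)$ at an edge of the star at $t$. By \eqref{eq:split}, $\psi$ is a zero mode. Also $\psi(t)=1$ and $\|\varphi\|_\infty\le3^{d+1}$.

For (1), Lemma~\ref{lem:prop} shows that the linear form $\psi\mapsto\psi(t)-\psi(\tilde t)$ vanishes on all solutions of the equations of $\Theta$. So it equals $\sum_{m\in\Theta}\lambda_m\ell_m$ for some coefficients $\lambda_m$. Let $\chi$ correspond under \eqref{eq:change} to the function that equals $\pm\lambda_m$ at these vertices $m$, with the signs of \eqref{eq:split}, and vanishes elsewhere. Polarizing \eqref{eq:split} gives $\langle\chi,H_n\psi\rangle=\psi(t)-\psi(\tilde t)$ for all $\psi$. Hence $H\chi=\delta_t-\delta_{\tilde t}$, and this vector is orthogonal to $\ker H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
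Choose $d$ with $\tau^d>R$. A zero mode whose support has diameter at most $R$ vanishes at one of $t,\tilde t$, and hence at both. So the closed span of these modes does not contain the zero mode of Lemma~\ref{lem:pair}(2).

Suppose now that $0$ is the only point of the spectrum in $(-\varepsilon,\varepsilon)$, where $0<\varepsilon<8$. Let $\Pi$ be the orthogonal projection onto $\ker H$. Then
\[
\|\Pi-(1-H^2/64)^k\|\le(1-\varepsilon^2/64)^k .
\]
The $(t,\tilde t)$ entry of $(1-H^2/64)^k$ vanishes if $2k<\tau^d$. Hence $|\langle\delta_t,\Pi\delta_{\tilde t}\rangle|\le e^{-c\tau^d}$ for some $c>0$ and all large $d$. On the other hand, Lemma~\ref{lem:pair} gives
\[
\langle\delta_t,\Pi\delta_{\tilde t}\rangle=\langle\delta_t,\Pi\delta_t\rangle\ge\frac{|\psi(t)|^2}{\|\psi\|^2}\ge e^{-Cd^2}.
\]
This is a contradiction for large $d$. So $0$ is not isolated in the spectrum. The spectrum is symmetric because the graph is bipartite.
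\end{proof}

\section{Continuity away from zero - Proof of Theorem~\ref{thm:cont}}\label{sec:cont}

On $\Z^d$, finitely supported eigenfunctions are excluded by looking at an extreme point of the support, as in \cite{DS}. Here a single equation does not suffice. We use all the equations in a vertical strip at the right end of the support, together with the following reduction.

\begin{lem}
It suffices to prove Theorem~\ref{thm:cont} for real $E$ with $|E|\ge1$.
\end{lem}

\begin{proof}
Let $E\ne0$ have an eigenfunction with finite support $\Omega$. Then $E$ is an eigenvalue of the symmetric integer matrix $H_\Omega$, so it is an algebraic integer whose conjugates are all real. The existence of an eigenfunction supported in $\Omega$ is expressed by the vanishing of minors of a finite matrix with entries in $\Z[E]$. So it holds for every conjugate of $E$. The product of the conjugates is a nonzero integer, and therefore one of them has modulus at least $1$.
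\end{proof}

From now on $|E|\ge1$ and all functions are real. Besides $s\approx0.707$ and $h\approx1.207$, we use the constants
\[
a=s-\tfrac12\approx0.207,\qquad \beta=2s-1\approx0.414,\qquad b=\tfrac12-\beta\approx0.086 .
\]

\subsection{Columns}

For $z\in\V$ write $z^*+\gamma=x+iy$. A \emph{column} is the set of vertices on a vertical line. The number $x$ is constant on a column and determines it, and we call it the \emph{coordinate} of the column. The vertices of the column are labelled by $y$, which satisfies
\begin{equation}\label{eq:width}
|y|<\min\{h,\,1+s-|x|\}.
\end{equation}
Vertical edges join $(x,y)$ to $(x,y\pm1)$. The edges that go to the right join $(x,y)$ to $(x+1,y)$ and to $(x-s,y\pm s)$.

It is convenient to enlarge each column to the set of all $y\in\R\setminus\Q(\sqrt2)$ satisfying \eqref{eq:width}, with the same rule for edges. This only adds new connected components to the graph, so eigenfunctions extend by zero. No label $y$ is ever an endpoint of an interval with endpoints in $\Q(\sqrt2)$. We also discard the labels in $\pm\gamma_1+\Q(\sqrt2)$, which do not occur in $\V$ by the choice of $\gamma$. Then no label is an endpoint of any interval below. Functions on a column are viewed as finitely supported functions on $\R$, and we put
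\[
Df(y)=f(y+s)+f(y-s),\qquad Uf(y)=f(y+1)+f(y-1)-Ef(y).
\]
The enlarged graph is symmetric under $y\mapsto-y$. Moreover, its part to the left of a column $x$ is the mirror image of the part to the right of a column with coordinate $-x$.

A column is \emph{full} if $|x|<\frac12$, so that \eqref{eq:width} reads $|y|<h$. Following the edges to the left from a full column with coordinate $\rho$, we find two cases.
\begin{enumerate}
\item If $\rho<-a$, all these edges end in the column $\rho+s$, which is full.
\item If $\rho>-a$, they end in the columns $\rho+s$ and $\rho-1$, which are not full. The other non-vertical edges of these two columns end in the full column $\rho+s-1$.
\end{enumerate}
The map $\rho\mapsto\rho+s \bmod 1$ is invertible and the tiling is connected, so this describes the whole sequence of columns. In particular, no edge jumps over a full column.

Call a function $f$ supported on a full column \emph{silent} if $Hf$ vanishes on all columns to its right. Put $Z_\eta=\delta_{\eta+s}-\delta_{\eta-s}$.

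\begin{lem}\label{lem:silent}
The silent functions on a full column with coordinate $x$ are the linear combinations of the $Z_\eta$ with $|\eta|<\min\{a,x\}$.
\end{lem}

\begin{proof}
Let $\bar x=\min\{a,x\}$. If $x<a$, the columns $x+1$ and $x-s$ give the conditions
\begin{equation}\label{eq:silent}
f=0\ \text{ on }|y|<s-\bar x,\qquad Df=0\ \text{ on }|y|<1+\bar x .
\end{equation}
If $x>a$, only the second condition is imposed. It then implies the first, as one sees by taking $\frac12<|y|<h$. So \eqref{eq:silent} characterizes silent functions in both cases. It gives $f(\eta+s)=-f(\eta-s)$ for $|\eta|<\frac12$, and one of the two values vanishes unless $|\eta|<\bar x$. Conversely, each such $Z_\eta$ satisfies \eqref{eq:silent}, since $|\eta\pm2s|>h$.
\end{proof}

\subsection{Solutions between two full columns}\label{subsec:between}

Consider a full column $M_0$ with coordinate $\rho>-a$. The next full column $M$ to its left has coordinate
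\[
\xi=\rho+s-1\in(-\tfrac12,a).
\]
Let a finitely supported function vanish to the right of $M_0$ and satisfy the eigenvalue equation at all columns to the right of $M$. Denote its restrictions to the columns $\rho$, $\rho+s$, $\rho-1$, $\xi$ by $w,u,v,f$. Then $u$ is supported in $|y|<1-\rho=s-\xi$, and $v$ is supported in $|y|<s+\rho=1+\xi$. By Lemma~\ref{lem:silent},
\begin{equation}\label{eq:w}
w=\sum_{|\eta|<\min\{a,\rho\}}\alpha(\eta)Z_\eta .
\end{equation}
In particular $w$ is supported in $\frac12<|y|<s+\rho$, and $Dw=0$ on $|y|<h$. The remaining equations are
\begin{align}
Uw+Du+v&=0 &&\text{on }|y|<h,\label{eq:E1}\\
Uu+f&=0 &&\text{on }|y|<s-\xi,\label{eq:E2}\\
Uv+Df+w&=0 &&\text{on }|y|<1+\xi.\label{eq:E3}
\end{align}
We call a finitely supported quadruple $(w,u,v,f)$ with these properties a \emph{right solution} for $\xi$. Its \emph{trace} is the pair $(f,g)$, where $g$ is the restriction of $u+Dv$ to $|y|<h$. Thus $g$ is the contribution of the columns to the right of $M$ to the equation on $M$. On traces we define the symmetric form
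\begin{equation}
\B\bigl((f,g),(f',g')\bigr)=\langle f,Uf'\rangle+\langle f,g'\rangle+\langle g,f'\rangle .
\end{equation}

\begin{lem}\label{lem:unique}
Every right solution has $u=0$ on $\rho<|y|<\frac12$. If $u=0$ on all of $|y|>\rho$, then $w=u=v=0$, and $f$ is a combination of the $Z_\eta$ with $|\eta|<\xi$.
\end{lem}

\begin{proof}
For $s+\rho<y<h$, every term of \eqref{eq:E1} vanishes except $u(y-s)$. Together with the symmetry $y\mapsto -y$, this gives the first claim.

Suppose $u=0$ on $|y|>\rho$. If $\rho<0$, then $u=0$ and $\alpha=0$. Let $\rho>0$, and take $-\min\{a,\rho\}<\eta<\rho$. Equations \eqref{eq:E1} and \eqref{eq:E2} give
\begin{gather*}
v(\eta+s)=E\alpha(\eta)-u(\eta),\qquad f(\eta)=Eu(\eta),\\
v(\eta+s-1)=-\alpha(\eta)+\alpha(\eta+\beta-1)-u(\eta+\beta).
\end{gather*}
Substituting these in \eqref{eq:E3} at $\eta+s$, we get
\begin{equation}\label{eq:plus}
2Eu(\eta)-E^2\alpha(\eta)=u(\eta+\beta)-\alpha(\eta+\beta-1).
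\end{equation}
By symmetry, for $-\rho<\eta<\min\{a,\rho\}$,
\begin{equation}\label{eq:minus}
2Eu(\eta)+E^2\alpha(\eta)=u(\eta-\beta)+\alpha(\eta-\beta+1).
\end{equation}
If $|\eta|<\min\{a,\rho\}$, both equations hold and their last terms vanish, so
\[
4Eu(\eta)=u(\eta+\beta)+u(\eta-\beta),\qquad 2E^2\alpha(\eta)=u(\eta-\beta)-u(\eta+\beta).
\]
Hence $\|\alpha\|_\infty\le\|u\|_\infty$. If $a<\eta<\rho$, then \eqref{eq:plus} reads $2Eu(\eta)=-\alpha(\eta+\beta-1)$, and similarly for $-\rho<\eta<-a$. In all cases $|u(\eta)|\le\frac12\|u\|_\infty$. So $u=0$ and $\alpha=0$.

Now $w=0$, and $v=0$ by \eqref{eq:E1}. Then $f$ is silent, and Lemma~\ref{lem:silent} applies.
\end{proof}

The next lemma supplies the right solutions that this uniqueness statement leaves out. Given $\eta$, we write $[c]=\delta_{\eta+c}$.

\begin{lem}\label{lem:sol}
Let $|\xi|<a$. For $b<\eta<\min\{a,1-s-|\xi|\}$ there is a right solution $P_\eta$ with
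\[
u=E[0]+4E^2[\beta].
\]
For $-a<\eta<2-3s-|\xi|$ there is a right solution $R_\eta$ with
\[
u=E[0]+4E^2[\beta]+8E^3[2\beta].
\]
The coefficients of their traces are as follows, with $\lambda=E^2$:
\begin{equation}\label{eq:table}
\small\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|ccccccccc}
 & [-\beta]&[1]&[0]&[-1]&[\beta]&[\beta-1]&[2\beta]&[2\beta-1]&[3\beta]\\\hline
P:\ f/E&0&-3&E&5-8\lambda&4\lambda&-4E&4E&0&0\\
P:\ g&-2&-2&-E&2-4\lambda&2&0&0&0&0\\\hline
R:\ f/E&0&-3&E&5-8\lambda&4\lambda&4E-16E^3&8E^3&-8\lambda&8\lambda\\
R:\ g&-2&-2&-E&2-4\lambda&2-4\lambda&-8E^3&0&0&0
\end{array}
\end{equation}
\end{lem}

The proof is a substitution, given in Appendix~\ref{app:sol}. Let $\G$ be the set of the traces \eqref{eq:table} and of their reflections under $y\mapsto-y$. Note that $\G$ depends only on $|\xi|$. The following is proved in Appendix~\ref{app:pair}.

\begin{lem}\label{lem:dom}
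Let $|\xi|<a$ and $G\in\G$. Then $\B(G,(Z_\eta,0))=0$ for $|\eta|<|\xi|$, and
\[
|\B(G,G)|>\sum_{G'\in\G\setminus\{G\}}|\B(G,G')| .
\]
\end{lem}

\subsection{Proof of Theorem~\ref{thm:cont}}

Suppose that $\psi\neq0$ is finitely supported and $H\psi=E\psi$. Let $M_0$ be the leftmost full column such that $\psi$ vanishes on all columns to its right, and let $\rho$ be its coordinate. The restriction of $\psi$ to $M_0$ is silent. If $\rho<-a$, this restriction is zero and the next column to the left is full, which contradicts the choice of $M_0$. So $\rho>-a$, and $\psi$ defines a right solution $(w,u,v,f)$, with trace $(f,g)$ on the next full column $M$. We show in three steps that $w=u=v=0$. This again contradicts the choice of $M_0$.

\subsubsection*{\textbf{Step 1: Testing from the left}}

Let $\varphi$ be finitely supported on $M$ and the columns to its left, and let it satisfy the eigenvalue equation at all columns to the left of $M$. Let $f'$ be its restriction to $M$, and let $g'$ be the contribution of the columns to the left of $M$ to $H\varphi$ on $M$. Since no edge jumps over $M$,
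\begin{equation}\label{eq:green}
0=\langle\psi,(H-E)\varphi\rangle=\B\bigl((f,g),(f',g')\bigr).
\end{equation}
Mirror images of silent functions and of right solutions for $-\xi$ are such functions $\varphi$. By Lemmas~\ref{lem:silent} and~\ref{lem:sol}, equation \eqref{eq:green} therefore holds for $(f',g')=(Z_\eta,0)$ whenever $|\eta|<\min\{a,-\xi\}$. If $|\xi|<a$, it also holds for all $(f',g')\in\G$.

\subsubsection*{\textbf{Step 2: The function $u$ vanishes on $|y|>s-|\xi|$}}

For $\xi>0$ there is nothing to prove, so let $\xi<0$. Take $|\eta|<-\xi$. Both $v$ and $w$ vanish at $\eta\pm1$, and $w(\eta)=0$. So \eqref{eq:E1} gives $v(\eta)=-Du(\eta)$, and \eqref{eq:E3} gives $Df(\eta)=Ev(\eta)$. Eliminating $f$ by \eqref{eq:E2}, we obtain
\begin{equation}\label{eq:mid}
2E\bigl(u(\eta+s)+u(\eta-s)\bigr)=u(\eta+s-1)+u(\eta-s+1).
\end{equation}
Let $\mu$ be the maximum of $|u|$ on $|y|>s+\xi$. By symmetry, it suffices to show that $|u(\eta+s)|\le\mu/2$ for all $|\eta|<-\xi$.

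If $\eta<-a$, then $\rho<\eta+s<\frac12$, and $u(\eta+s)=0$ by Lemma~\ref{lem:unique}.

If $\eta>a$, the same lemma gives $u(\eta-s)=u(\eta+s-1)=0$. Also $\eta-s+1>\frac12>s+\xi$. So the bound follows from \eqref{eq:mid}.

If $|\eta|<a$, the same lemma gives $u(\eta+s-1)=u(\eta-s+1)=0$. So $u(\eta-s)=-u(\eta+s)$ by \eqref{eq:mid}, and \eqref{eq:E2} gives
\[
f(\eta\pm s)=Eu(\eta\pm s),\qquad f(\eta\pm(s-1))=-u(\eta\pm s)-u(\eta\pm(s-2)).
\]
Insert these values in \eqref{eq:green} for the test pair $(Z_\eta,0)$. Since $\langle Dv,Z_\eta\rangle=0$, the result is
\[
2E^2u(\eta+s)=u(\eta+2-s)-u(\eta-2+s).
\]
Both points on the right have modulus greater than $1$, and at least one has modulus greater than $h$. So the right-hand side has modulus at most $\mu$, and the bound follows. Hence $\mu=0$.

\subsubsection*{\textbf{Step 3: Excluding the remaining solutions}}

By Step 2 and Lemma~\ref{lem:unique}, the part of $u$ in $|y|>\rho$ is supported in
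\begin{equation}\label{eq:range}
\tfrac12<|y|<s-|\xi| .
\end{equation}
If $\xi<-a$ this set is empty, and Lemma~\ref{lem:unique} finishes the proof.

Let $|\xi|<a$. For each of $P_\eta$ and $R_\eta$, the support of the component $u$ has exactly one point in $|y|>\rho$, namely $\eta+\beta$ and $\eta+2\beta$, respectively. As $\eta$ varies, these points fill the intervals $(\frac12,\min\{s-b,s-|\xi|\})$ and $(s-b,s-|\xi|)$. With their reflections they fill \eqref{eq:range}. So we can subtract from $(w,u,v,f)$ a finite combination of these solutions and their reflections, with coefficients $c_G$, so that the difference has $u=0$ on $|y|>\rho$. By Lemma~\ref{lem:unique}, the difference has $w=u=v=0$, and its trace is a combination of the pairs $(Z_\eta,0)$ with $|\eta|<\xi$.

Now \eqref{eq:green} and Lemma~\ref{lem:dom} give
\[
\sum_{G'\in\G}c_{G'}\,\B(G,G')=0\qquad\text{for all }G\in\G .
\]
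Choose $G$ with $|c_G|$ maximal. The inequality in Lemma~\ref{lem:dom} forces $c_G=0$. So all the coefficients vanish, and $w=u=v=0$. The continuity of $N$ away from zero follows from Proposition~\ref{prop:ids}. \qed

\appendix

\section{Proof of Lemma~\ref{lem:sol}}\label{app:sol}

In both families take $w=-2[s]+2[-s]$, and take $u$ and $f$ as in the lemma. Put
\begin{align*}
v_P&=-3E[s]+E[-s]+(2-4E^2)[s-1]-2[1-s],\\
v_R&=v_P-4E^2[\beta+s]-8E^3[\beta+s-1].
\end{align*}
The family $R$ is nonempty only if $|\xi|<b$. The assumed ranges of $\eta$ give $|\eta|<\min\{a,1-s-|\xi|\}$, so $w$ has the form \eqref{eq:w}. They also show that $u$, $v$ and $f$ are supported in $|y|<s-|\xi|$, $|y|<1-|\xi|$ and $|y|<h$, respectively.

Expand the left-hand sides of \eqref{eq:E1}--\eqref{eq:E3} on the whole line, using $\beta-s=s-1$. All terms cancel, except for multiples of $[c]$ with $c$ in the following table.
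\[
\begin{array}{c|l|l}
&\quad P&\quad R\\\hline
\eqref{eq:E1}&\pm(1+s),\ \beta+s&\pm(1+s),\ 2\beta+s\\\hline
\eqref{eq:E2}&\pm1,\ \beta+1,\ 2\beta&\pm1,\ \beta\pm1,\ 2\beta+1,\ 3\beta\\\hline
\eqref{eq:E3}&\pm(1+s),\ \pm(2-s),&\pm(1+s),\ \pm(2-s),\ \beta+s+1,\\
&\beta+s,\ 2\beta+s&\beta+s-2,\ 2\beta+s,\ 3\beta+s
\end{array}
\]
It remains to check that $|\eta+c|$ exceeds $h$ in the first row, $s+|\xi|$ in the second, and $1+|\xi|$ in the third. For $P$ the tight cases are
\[
\eta+\beta+s>h,\quad \eta+2\beta>s+a,\quad 1-\eta>s+|\xi|,\quad 2-s-\eta>1+|\xi| .
\]
The first two are equivalent to $\eta>b$, and the last two to $\eta<1-s-|\xi|$. For $R$ the tight cases are
\[
1+\eta>s+b,\quad 2-s+\eta>1+b,\quad 1-\beta-\eta>s+|\xi|,\quad 2-s-\beta-\eta>1+|\xi| .
\]
The first two are equivalent to $\eta>-a$, and the last two to $\eta<2-3s-|\xi|$. The other cases follow from $|\eta|<a$ and the sign of $\eta$.

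Finally, expand $u+Dv$ and discard the terms $[\pm2s]$ and $[\beta+2s]$, which lie outside $|y|<h$. This gives the rows $g$ of \eqref{eq:table}. \qed

\section{Proof of Lemma~\ref{lem:dom}}\label{app:pair}

Let $G=(f,g)$ be one of the traces \eqref{eq:table}. Within $|y|<h$, the function $Uf+g$ is supported at the points $\eta+c$ with $c$ in the list
\begin{equation}\label{eq:list}
-\beta,\ 1,\ 0,\ -1,\ \beta,\ \beta-1,\ 2\beta,\ 2\beta-1,\ 3\beta,\ 3\beta-1,
\end{equation}
where the last two entries occur only for $R$. By the ranges of $\eta$, none of these points has modulus between $s-|\xi|$ and $s+|\xi|$. The same holds for the reflected traces. This proves the first claim.

We next determine which elements of $\G$ interact. Define the point \emph{below} $y\in(-h,h)$ to be $y-1$ if $y>-a$, and $y+2s$ otherwise. This is a bijection, so it arranges the points of $M$ in bi-infinite chains. The operator $U$ couples only equal or consecutive points of a chain, and the points \eqref{eq:list} are consecutive. Call $y$ a \emph{node} if $|y|<a$. The first node below a node $\eta$ is $\eta+2\beta-1$ or $\eta+3\beta-1$. So the nodes cut the chains into \emph{segments}, with four or six interior points.

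Each of $P_\eta,R_\eta$ \emph{occupies} the segment that runs down from its \emph{base} $\eta$ to the next node, its \emph{end}. The reflected traces, which we call $\bar P$ and $\bar R$, occupy the segment above their base. The possible positions are as follows, and they change sign for $\bar P$ and $\bar R$.
\begin{equation}\label{eq:nodes}
\begin{array}{c|c|c|c}
&\text{interior points}&\text{base}&\text{end}\\\hline
P&4&(b,a)&(-b,b)\\
R&6&(-a,2-3s)&(0,3s-2)
\end{array}
\end{equation}
Here $3s-2\approx0.121$. By \eqref{eq:nodes}, no segment is occupied twice.

The functions $f$, $g$ and $Uf$ of a trace are supported on the occupied segment and on the two points beyond the base. So two different traces can interact only if their segments share a node. Both $f$ and $g$ vanish at the end, so the shared node must be the base of at least one of them. By \eqref{eq:nodes}, there are only two possibilities up to reflection:
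\begin{enumerate}
\item an $R$ and a $\bar P$ have the same base;
\item the end of an $R$ is the base of a $P$.
\end{enumerate}
A trace $P$ or $\bar P$ takes part in at most one such pair, since its end is not a base. A trace $R$ or $\bar R$ takes part in at most one pair of each kind.

We compute the entries from \eqref{eq:table}. In the first kind of pair the supports overlap at the offsets $0,\pm1,\pm\beta$ from the common base. In the second kind, the points $[1]$ and $[-\beta]$ of $P$ are the points $[3\beta]$ and $[2\beta-1]$ of $R$. The result is
\[
\begin{array}{c|l|l}
&\langle f,Uf'\rangle/E&(\langle f,g'\rangle+\langle g,f'\rangle)/E\\\hline
P\text{ with itself}&-30\lambda-\lambda^2-80\lambda^3&32-58\lambda+64\lambda^2\\
R\text{ with itself}&-30\lambda+79\lambda^2-336\lambda^3-320\lambda^4&32-58\lambda-32\lambda^2+256\lambda^3\\
\text{first kind}&34\lambda-65\lambda^2&-32+38\lambda\\
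\text{second kind}&32\lambda^2&0
\end{array}
\]
For $\lambda\ge1$, the corresponding values of $|\B|/|E|$ are therefore
\begin{align*}
d_P&=80\lambda^3-63\lambda^2+88\lambda-32, & o_1&=65\lambda^2-72\lambda+32,\\
d_R&=320\lambda^4+80\lambda^3-47\lambda^2+88\lambda-32, & o_2&=32\lambda^2 .
\end{align*}
Since $\lambda\ge1$,
\begin{align*}
d_P-o_1&=16\lambda(5\lambda^2-8\lambda+6)+64(\lambda-1)>0,\\
d_P-o_2&=\lambda(80\lambda^2-95\lambda+56)+32(\lambda-1)>0,\\
d_R-o_1-o_2&=320\lambda^4+80\lambda^3-144\lambda^2+160\lambda-64>0 .
\end{align*}
This proves the second claim. \qed

\begin{thebibliography}{LBSPF}

\bibitem[ATFK]{ATFK} M. Arai, T. Tokihiro, T. Fujiwara and M. Kohmoto, \emph{Strictly localized states on a two-dimensional Penrose lattice}, Phys. Rev. B \textbf{38} (1988), 1621--1626.

\bibitem[BG]{BG} M. Baake and U. Grimm, \emph{Aperiodic Order. Vol. 1: A Mathematical Invitation}, Cambridge University Press, 2013.

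\bibitem[BS]{BS} R. Band and G. Sofer, \emph{Johnson--Schwartzman gap labelling for metric and discrete decorated graphs}, arXiv:2604.08496.

\bibitem[Be]{Beenker} F. P. M. Beenker, \emph{Algebraic theory of non-periodic tilings of the plane by two simple building blocks: a square and a rhombus}, TH Report 82-WSK-04, Eindhoven University of Technology, 1982.

\bibitem[DEFM]{DEFM} D. Damanik, M. Embree, J. Fillman and M. Mei, \emph{Discontinuities of the integrated density of states for Laplacians associated with Penrose and Ammann--Beenker tilings}, Exp. Math. (2023), arXiv:2209.01443.

\bibitem[DS]{DS} F. Delyon and B. Souillard, \emph{Remark on the continuity of the density of states of ergodic finite difference operators}, Comm. Math. Phys. \textbf{94} (1984), 289--291.

\bibitem[GHST]{GHST} R. Ghadimi, M. Hori, T. Sugimoto and T. Tohyama, \emph{Confined states and topological phases in two-dimensional quasicrystalline $\pi$-flux model}, arXiv:2304.10699.

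\bibitem[KLS]{KLS} S. Klassert, D. Lenz and P. Stollmann, \emph{Discontinuities of the integrated density of states for random operators on Delone sets}, Comm. Math. Phys. \textbf{241} (2003), 235--243.

\bibitem[Ko]{Koga} A. Koga, \emph{Superlattice structure in the antiferromagnetically ordered state in the Hubbard model on the Ammann--Beenker tiling}, Phys. Rev. B \textbf{102} (2020), 115125, arXiv:2005.03919.

\bibitem[KT]{KT} A. Koga and H. Tsunetsugu, \emph{Antiferromagnetic order in the Hubbard model on the Penrose lattice}, Phys. Rev. B \textbf{96} (2017), 214402.

\bibitem[KS]{KS} M. Kohmoto and B. Sutherland, \emph{Electronic states on a Penrose lattice}, Phys. Rev. Lett. \textbf{56} (1986), 2740--2743.

\bibitem[LS]{LS} D. Lenz and P. Stollmann, \emph{An ergodic theorem for Delone dynamical systems and existence of the integrated density of states}, J. Anal. Math. \textbf{97} (2005), 1--24.

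\bibitem[LBSPF]{LBSPF} J. Lloyd, S. Biswas, S. H. Simon, S. A. Parameswaran and F. Flicker, \emph{Statistical mechanics of dimers on quasiperiodic Ammann--Beenker tilings}, Phys. Rev. B \textbf{106} (2022), 094202, arXiv:2103.01235.

\bibitem[Ok]{Oktel} M. \"O. Oktel, \emph{Strictly localized states in the octagonal Ammann--Beenker quasicrystal}, Phys. Rev. B \textbf{104} (2021), 014204.

\bibitem[SLF]{SLF} S. Singh, J. Lloyd and F. Flicker, \emph{Hamiltonian cycles on Ammann--Beenker tilings}, Phys. Rev. X \textbf{14} (2024), 031005, arXiv:2302.01940.

\end{thebibliography}

\end{document}
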